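\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Suppression of critical photon-number fluctuations in stable
bound-state soliton pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The photon-number noise of bound soliton pairs in mode-locked fiber lasers is
calculated analytically from the linearized quantum complex Ginzburg-Landau
equation, for well separated solitons near their existence threshold. We find
that a stable pair can be quieter than a single soliton in the same laser by
an arbitrarily large factor. The effect needs neither opposite phases nor
negative correlation. Its sign is fixed by one complex constant, which also
controls the stability of the pair. For weak dissipation we evaluate this
constant and obtain an infinite ladder of stable, quiet pairs, alternately out
of phase and in phase, whenever the cubic gain exceeds $7/2$ times the
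filtering coefficient.
\end{abstract}
\maketitle

Optical solitons contain many photons, yet their quantum fluctuations can be
measured and even squeezed \cite{Carter87,Friberg96}. For an isolated pulse
these fluctuations are well understood. One linearizes the field equation and
projects the noise onto a few adjoint modes. This method was developed for the
nonlinear Schr\"odinger equation (NLSE) \cite{Haus90}, and has been carried
over to mode-locked lasers \cite{Haus93} and driven resonators \cite{Sun26}.

Much less is known about the noise of the bound states supported by the
complex Ginzburg-Landau equation (CGLE) \cite{Malomed91}, although they are
routinely observed in fiber lasers \cite{Tang01,Cui26}. The closest work is
that of Lee, Lai, and Malomed \cite{Lee04,Lee05}, who computed the
fluctuations numerically for one set of parameters. Their in-phase pair
reached a photon-number correlation of $0.36$ and was noisier than a single
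soliton. Their out-of-phase pair was anticorrelated and quieter, which they
attributed to destructive interference. This leaves open how large the
reduction can be, and whether it occurs in a stable stationary state. The
second question matters because in-phase and out-of-phase pairs have been
found to be saddles, both numerically \cite{Akhmediev97} and in the
effective-potential theory of the weakly dissipative CGLE
\cite{Afanasjev97,Cui26}.

In this Letter we show that the reduction can be arbitrarily large for
\emph{stable} pairs. Near the threshold at which the single soliton ceases to
exist, we derive the noise and correlation for any relative phase
[Eq.~(\ref{cos})], and then the stationary noise of stable pairs
[Eq.~(\ref{main})]. Finally we exhibit such pairs explicitly
[Eq.~(\ref{explicit})]. The results are the leading terms of a systematic
expansion in the soliton overlap, within the linearized quantum theory of
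Refs.~\cite{Lee04,Lee05}.

We write the cubic-quintic CGLE as $U_z={\cal F}(U)$, with
\begin{equation}
{\cal F}=dU_{tt}+\delta U+(\epsilon+i)|U|^2U+(\mu+i\nu)|U|^4U
\label{cgle}
\end{equation}
and $d=\beta+iD/2$. Here $z$ is the distance, $t$ the retarded time, $D=\pm1$
the sign of the dispersion, and $\beta>0$ the filtering. The linear loss is
$\delta<0$, the cubic gain $\epsilon>0$, the quintic loss $\mu<0$, and $\nu$
is the quintic Kerr coefficient. The photon number is $N=n_0\int|U|^2dt$ with
$n_0\gg1$. We use the real scalar product $(f,u)=\mathrm{Re}\int f^*u\,dt$.

The quantum fluctuation $\hat u$ obeys the linearization of Eq.~(\ref{cgle}),
with a noise operator $\hat n$ that preserves the commutators. As in
Ref.~\cite{Lee04}, each loss reservoir is in its ground state and the gain
reservoir is fully inverted. The Hermitian projection $(f,\hat n)$ is then a
white noise in $z$, of symmetrized strength
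\begin{align}
W[f]=\frac{1}{2n_0}\int\Big[&\big(|\delta|+2\epsilon|U|^2
+3|\mu||U|^4\big)|f|^2\nonumber\\
&+\beta|f_t|^2\Big]dt. \label{W}
\end{align}
Since the equation is linear, symmetrized moments follow the rules of
classical Langevin equations. We compare the Fano factors
$\langle\Delta N^2\rangle/N$ of a single soliton, $F_1$, and of the whole
pair, $F_2$, at the same laser parameters. We also calculate the correlation
coefficient $C_{12}$ of the photon numbers $N_1$ and $N_2$ on the two sides of
the midpoint of the pair.

As the loss is increased, the stable soliton merges with an unstable one at a
threshold $\delta=\delta_0$. Let $Q(t)e^{i\omega z}$ be the even soliton at
this point. Its tails are $Q\simeq qe^{-\lambda|t|}$, where
$d\lambda^2=i\omega-\delta_0$ and $\lambda=\kappa+ik$, with $\kappa>0$ and
$k\ne0$. Let ${\cal L}$ be the linearized operator in the frame rotating at
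$\omega$. We assume that the threshold is generic, and verify this below for
weak dissipation. That is, ${\cal L}$ has exactly three neutral modes,
\[
{\cal L}Q_t=0,\qquad {\cal L}(iQ)=0,\qquad {\cal L}w=i\chi Q,
\]
with $\chi\neq0$ and $(Q,w)=1$, and the rest of its spectrum is damped. The
adjoint ${\cal L}^\dagger$ has an even null vector $f$ and an odd null vector
$p$, which we normalize by $(f,w)=1$ and $(p,Q_t)=-1$. Note that
$(f,iQ)=(f,{\cal L}w)/\chi=0$. For $t\to+\infty$ these vectors behave as
$f_\infty e^{-\lambda^*t}$ and $p_\infty e^{-\lambda^*t}$. We define
\begin{align}
r&=(\delta-\delta_0)(f,Q), &
\Gamma&=(f,i\chi w-\tfrac12{\cal F}''[w,w]),\nonumber\\
C&=2d\lambda qf_\infty^*, & B&=2d\lambda qp_\infty^*, \label{const}
\end{align}
where ${\cal F}''$ is the second variation of ${\cal F}$ at $Q$. We take
$B\ne0$, $(f,Q)>0$, and $\Gamma>0$. The last two conditions say that solitons
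exist for $\delta>\delta_0$ and that the brighter one is stable.

Now consider two solitons with separation $L=T_2-T_1$ and relative phase
$\theta=\phi_2-\phi_1$. We treat their interaction by the known projection of
the tails onto adjoint modes \cite{Vladimirov01,Turaev07}. Its use near a
threshold has a precedent in reaction-diffusion systems \cite{Ei01}. The small
parameter is $\eta=e^{-\kappa L}$, and we let $r=O(\eta)$. Orders of magnitude
are quoted up to powers of $L$. We substitute
\[
U=e^{i\omega z}\Big[\sum_{j=1,2}e^{i\phi_j}(Q+a_jw)(t-T_j)+v\Big],
\]
where $a_j=O(\eta^{1/2})$ and $v=O(\eta)$ vary over distances of order
$\eta^{-1/2}$. At order $\eta^{1/2}$, Eq.~(\ref{cgle}) gives
$\dot\phi_j=\chi a_j$, the dot denoting $d/dz$. At order $\eta$, with time and
phase measured from those of soliton 1, it gives
\begin{align}
&\dot a_1w-\dot T_1Q_t+i(\dot\phi_1-\chi a_1)Q
={\cal L}v+{\cal L}u\nonumber\\
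&\qquad+(\delta-\delta_0)Q+a_1^2\big(\tfrac12{\cal F}''[w,w]-i\chi w\big).
\label{order}
\end{align}
Here $u=qe^{i\theta}e^{\lambda(t-L)}$ is the tail of soliton 2. It solves the
field-free linear equation, so ${\cal L}u$ is localized. Integration by parts
yields
\[
(f,{\cal L}u)=\mathrm{Re}\big[d(f^*u_t-f_t^*u)\big]_{t\to+\infty}
=\mathrm{Re}\big(Ce^{i\theta-\lambda L}\big),
\]
and likewise $(p,{\cal L}u)=\mathrm{Re}(Be^{i\theta-\lambda L})$. Projecting
Eq.~(\ref{order}) onto $f$ and $p$ removes $v$. The equations for soliton 2
follow by reflection, and we obtain
\begin{align}
\dot a_{1,2}&=r-\Gamma a_{1,2}^2+g\cos\theta\mp h\sin\theta,\nonumber\\
\dot\theta&=\chi(a_2-a_1),\label{red}\\
\dot L&=-2\cos\theta\;\mathrm{Re}\big(Be^{-\lambda L}\big),\nonumber
\end{align}
where $g+ih=Ce^{-\lambda L}$. In each equation the omitted terms are smaller
by a factor $\eta^{1/2}$.

The fluctuations obey the linearization of Eqs.~(\ref{red}), driven by the
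same projections of $\hat n$. The amplitudes receive forces $\xi_{1,2}$ of
strength $W=W[f]$, and the separation receives a force $\xi_L$ of strength
$W_L=2W[p]$. These forces are independent to leading order, because
Eq.~(\ref{W}) is local and $f$ and $p$ have opposite parities. Over a distance
$\eta^{-1/2}$ they produce $\Delta a_j\sim\eta^{-1/4}$, and hence
$\Delta\theta\sim\eta^{-3/4}$, in units of $n_0^{-1/2}$. Direct phase noise
adds only $\eta^{-1/4}$ to $\Delta\theta$. The damped modes and the
fluctuations of a coherent input are of order one. All three can therefore be
dropped, and $\Delta N_j=2n_0\Delta a_j$. A single soliton has
$a=\sqrt{r/\Gamma}$ and $\langle\Delta a^2\rangle=W/2\gamma_1$, so that
\begin{equation}
F_1=\frac{2n_0W}{\gamma_1(Q,Q)},\qquad \gamma_1=2\sqrt{\Gamma r}.
\label{F1}
\end{equation}
Its noise grows critically as $r\to0$.

We first consider the setting of Ref.~\cite{Lee05}, a pair launched with
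arbitrary $L$ and $\theta$. Let $X=|g+ih|/r\ll1$ and $1\ll\gamma_1z\ll1/X$, so
that the amplitudes have relaxed while $L$ and $\theta$ have hardly moved. For
$a_\pm=a_2\pm a_1$ and $\xi_\pm=\xi_2\pm\xi_1$ we have
\begin{align*}
\Delta\dot a_+&=-\bar\gamma\Delta a_++\xi_+,\qquad
\Delta\dot\theta=\chi\Delta a_-,\\
\Delta\dot a_-&=-\bar\gamma\Delta a_-+2h\cos\theta\,\Delta\theta+\xi_-,
\end{align*}
with $\bar\gamma=\Gamma a_+=\gamma_1[1+g\cos\theta/(2r)]$. We have left out
the $O(X)$ couplings between $\Delta a_+$ and $(\Delta a_-,\Delta\theta)$.
These two sets are independent at $X=0$, so such couplings change the
variances only at second order. At $X=0$ one also has
$\langle\Delta a_-\Delta\theta\rangle=\chi W/\gamma_1^2$. To first order,
therefore, $\langle\Delta a_+^2\rangle=W/\bar\gamma$ and
$\langle\Delta a_-^2\rangle=(W/\bar\gamma)(1+2\chi h\cos\theta/\gamma_1^2)$,
which gives
\begin{equation}
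\frac{F_2}{F_1}=1-\frac{g}{2r}\cos\theta,\qquad
C_{12}=-\frac{\chi h}{4\Gamma r}\cos\theta. \label{cos}
\end{equation}
For $g<0$ and $\chi h<0$ this is the pattern reported in Ref.~\cite{Lee05} at
$\theta=0$, $\pi/2$, and $\pi$. (The comparison is qualitative, as the
parameters used there are outside our limit.) However, the noise and the
correlation are set by different components of $Ce^{-\lambda L}$, which
rotates as $L$ changes. All four combinations of their signs thus occur for
out-of-phase pairs, and likewise for in-phase ones.

We now turn to stationary bound states and remove the restriction $X\ll1$.
Equations~(\ref{red}) have fixed points with $\theta=0$ or $\pi$ wherever
$Be^{-\lambda L}=ib$ with real $b$. These separations form a ladder of spacing
$\pi/|k|$. The amplitudes are $a_1=a_2=\sqrt{(r+G)/\Gamma}$, where
$G=g\cos\theta$ is the gain that each soliton draws from the other's tail, and
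we require $r+G>0$. The omitted terms do not destroy these states, because
reflection symmetry fixes $\theta$ and $a_-$ exactly, and the roots for $a_+$
and $L$ are simple. The same symmetry splits the fluctuations into two
sectors,
\begin{align}
\Delta\dot a_+&=-\gamma_2\Delta a_++2(\partial_LG)\Delta L+\xi_+,\nonumber\\
\Delta\dot L&=-\Lambda\Delta L+\xi_L, \label{plus}\\[2pt]
\Delta\dot a_-&=-\gamma_2\Delta a_--(J/\chi)\Delta\theta+\xi_-,\nonumber\\
\Delta\dot\theta&=\chi\Delta a_-, \label{minus}
\end{align}
where $\gamma_2=2\sqrt{\Gamma(r+G)}$, $\Lambda=2kb\cos\theta$, and
$J=-2\chi h\cos\theta$. The omitted $O(\eta)$ action of $\Delta a_+$ on
$\Delta L$ shifts $\Lambda$ by only $O(\eta^2/\gamma_2)=O(\eta^{3/2})$. Since
$g+ih=ibC/B$, we can write
\begin{equation}
J=\chi\Lambda\,\mathrm{Re}Z,\quad G=\tfrac12\Lambda\,\mathrm{Im}Z,\quad
Z\equiv-\frac{C}{kB}. \label{Z}
\end{equation}

The small eigenvalues are $-\gamma_2$, $-\Lambda$, the roots of
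$s^2+\gamma_2s+J=0$, and the two zeros due to overall phase and position. The
rest of the spectrum of a widely separated pair stays near that of one soliton
\cite{Sandstede98}, and is damped. The pair is thus stable when $\Lambda>0$
and $J>0$. At each step of the ladder exactly one of $\theta=0,\pi$ has
$\Lambda>0$, and this choice alternates from step to step. By Eq.~(\ref{Z}),
all these pairs are stable if $\chi\,\mathrm{Re}Z>0$, and none is if
$\chi\,\mathrm{Re}Z<0$. Related classical criteria away from threshold are
given in Refs.~\cite{Vladimirov01,Manukian09}.

For a stable pair the stationary moments follow directly. Equation
(\ref{plus}) gives $\langle\Delta L^2\rangle=W_L/2\Lambda$. This jitter adds
$(2\partial_LG/\gamma_2)^2W_L/2\Lambda$ to $\langle\Delta a_+^2\rangle$, which
is smaller by $\eta^{1/2}$ than the direct contribution $W/\gamma_2$. In
Eq.~(\ref{minus}), stationarity of $\langle\Delta\theta^2\rangle$ requires
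$\langle\Delta a_-\Delta\theta\rangle=0$, so that
$\langle\Delta a_-^2\rangle=W/\gamma_2$ as well. We arrive at the main result,
\begin{equation}
\frac{F_2}{F_1}=\frac{\gamma_1}{\gamma_2}
=\Big(1+\frac{\Lambda\,\mathrm{Im}Z}{2r}\Big)^{-1/2},\qquad C_{12}=0.
\label{main}
\end{equation}
If $\chi\,\mathrm{Re}Z>0$ and $\mathrm{Im}Z>0$, \emph{every stable pair of the
ladder is quieter than the single soliton, and the ratio tends to zero at
threshold}. This holds for both relative phases. The reduction does not come
from anticorrelation. Each tail supplies gain that holds the other soliton
away from its threshold, and so keeps the restoring rate $\gamma_2$ finite
while $\gamma_1$ vanishes.

Although $C_{12}$ vanishes at leading order, the solitons are strongly
correlated at each fluctuation frequency $\Omega\sim\eta^{1/2}$. The spectra
of $\Delta a_\pm$ are $S_+=2W/(\Omega^2+\gamma_2^2)$ and
$S_-=2W\Omega^2/[(\Omega^2-J)^2+\gamma_2^2\Omega^2]$. The spectral correlation
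coefficient, $(S_+-S_-)/(S_++S_-)$, is then
\begin{equation}
C_{12}(\Omega)=\frac{J(J-2\Omega^2)}
{(\Omega^2-J)^2+\Omega^4+2\gamma_2^2\Omega^2}. \label{spec}
\end{equation}
It is negative for $\Omega^2>J/2$ and tends to $+1$ at low frequencies. Slow
fluctuations are perfectly correlated because a lasting difference of photon
numbers would unlock the phases.

It remains to show that the CGLE can satisfy both conditions on $Z$. We take
$D=1$ and $\nu=0$, and work to first order in $\delta$, $\epsilon$, $\beta$,
and $\mu$. For the soliton $A\,\mathrm{sech}(At)$, with $\omega=A^2/2$, the
photon-number balance reads
\[
\dot A=2A\big[\delta+\tfrac13(2\epsilon-\beta)A^2+\tfrac{8}{15}\mu A^4\big].
\]
The threshold lies at $A^2=5(2\epsilon-\beta)/(16|\mu|)$. We rescale $U$, $t$,
and $z$ to make this amplitude unity, which leaves $\epsilon$ and $\beta$
unchanged. Then $\chi=\kappa=1$, $r=2(\delta-\delta_0)$, $\Gamma=8|\delta_0|$,
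and
\begin{equation}
\delta_0=\frac{\beta-2\epsilon}{6}=\frac{8\mu}{15},\qquad
k=\beta+\delta_0=\frac{7\beta-2\epsilon}{6}. \label{thr}
\end{equation}
The spectral assumption holds in this limit
\cite{Kapitula98,KapitulaSandstede98}. There are four eigenvalues near zero:
the two symmetry zeros, the amplitude eigenvalue, which vanishes at threshold,
and the frequency eigenvalue $-4\beta/3$. The continuous spectrum has real
part at most $\delta_0<0$. Any further eigenvalue lies within a second-order
distance of its edges, and so is damped too.

Write $Q=\psi e^{i\Phi}$ with $\psi=\mathrm{sech}\,t$. On functions
$e^{i\Phi}(x+iy)$ the operator ${\cal L}$ acts as
$(x,y)\mapsto(M_+x+H_-y,\,M_-y-H_+x)$, where
\begin{align*}
H_-&=\tfrac12(1-\partial_t^2)-\psi^2,\qquad H_+=H_--2\psi^2,\\
M_-&=\beta\partial_t^2+\delta_0+\epsilon\psi^2+\mu\psi^4
-\Phi_t\partial_t-\tfrac12\Phi_{tt},\\
M_+&=M_-+2\epsilon\psi^2+4\mu\psi^4 .
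\end{align*}
The stationarity condition $M_-\psi=0$ gives
$\Phi=k\ln\psi-\tfrac38\delta_0\psi^2$. The adjoint null vectors solve
$H_+y=M_+^\dagger x$ and $H_-x=-M_-^\dagger y$, where $M_\pm^\dagger$ differ
from $M_\pm$ by the sign of $\Phi$. Eliminating $\epsilon$ and $\mu$ by
Eq.~(\ref{thr}), we find
\begin{align*}
M_+^\dagger\psi&=2k\psi-(2\beta+12\delta_0)\psi^3+\tfrac{45}{4}\delta_0\psi^5,\\
M_-^\dagger\psi_t&=\big[2k-(8\beta+7\delta_0)\psi^2
+\tfrac92\delta_0\psi^4\big]\psi_t .
\end{align*}
The equations are solved with the identities $H_+(\psi+t\psi_t)=-\psi$,
$H_+\psi=-2\psi^3$, $H_+\psi^3=3\psi^5-4\psi^3$, and
$H_-(\psi P)=-(\psi^2P_t)_t/(2\psi)$. The result is
\begin{align}
f&=e^{i\Phi}(\psi+iY),\qquad
p=-\frac{3}{4\beta}e^{i\Phi}(\psi P+i\psi_t),\nonumber\\
Y&=-2k(\psi+t\psi_t)+(\beta-\tfrac32\delta_0)\psi
+\tfrac{15}{4}\delta_0\psi^3,\nonumber\\
P_t&=2k-(4\beta+\tfrac72\delta_0)\psi^2+\tfrac32\delta_0\psi^4, \label{modes}
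\end{align}
with $P(0)=0$. The prefactor of $p$ follows from
$\int\psi\psi_t(P+\Phi_t)\,dt=4\beta/3$. As a check, $\int\psi Y\,dt=0$, as
required by $(f,iQ)=0$.

For $t\to+\infty$ we have $Y/\psi\to2kt-\beta-\tfrac72\delta_0$ and
$P\to2kt-4\beta-\tfrac52\delta_0$. The terms $2kt$ are the expansion of the
factor $e^{2ikt}$ that turns $e^{-\lambda t}$ into $e^{-\lambda^*t}$. The
constants give
\[
f_\infty=qe^{-i(\beta+7\delta_0/2)},\qquad
p_\infty=\frac{3iq}{4\beta}e^{-i(4\beta+5\delta_0/2)}.
\]
With $|q|=2$ and $2d\lambda=ie^{i(\delta_0-\beta)}$, Eqs.~(\ref{const}) and
(\ref{Z}) become
\begin{gather}
C=4ie^{9i\delta_0/2},\qquad B=\frac3\beta e^{i(3\beta+7\delta_0/2)},\nonumber\\
Z=-\frac{4\beta}{3k}\big(3\beta+|\delta_0|+i\big). \label{Zexp}
\end{gather}
Both parts of $Z$ are positive precisely when $k<0$, that is, when
\begin{equation}
\epsilon>\tfrac72\beta. \label{window}
\end{equation}

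In this range the stable pairs have separations
\[
L_m=\big[(m+\tfrac12)\pi-\arg B\big]/|k|.
\]
Since $b$ has the sign $(-1)^m$, they are out of phase for even $m$ and in
phase for odd $m$. They have $\Lambda=6|k|\eta/\beta$,
$J=8(3\beta+|\delta_0|)\eta$, and $G=4\eta$. Equation~(\ref{W}) gives
$n_0W=8|\delta_0|+\beta$, so that
\begin{align}
F_2&=\Big(1+\frac{\beta}{8|\delta_0|}\Big)
\sqrt{\frac{|\delta_0|}{\delta-\delta_0+2e^{-\kappa L_m}}},\nonumber\\
\frac{F_2}{F_1}&=\sqrt{\frac{\delta-\delta_0}
{\delta-\delta_0+2e^{-\kappa L_m}}}. \label{explicit}
\end{align}
Here $\delta-\delta_0$ is measured from the exact threshold. The noise is
lowered by 3~dB at $\delta-\delta_0=2\eta/3$ and by 10~dB at $2\eta/99$. The
limits are taken in a definite order: the dissipative coefficients are small
and fixed, and then $m$ is large. We expect the formulas to hold down to
$m=0$, where $\eta$ is already exponentially small in $1/|k|$, but the
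conclusion does not rely on this.

The stability of these pairs differs from the prediction of the
effective-potential theory \cite{Afanasjev97,Cui26}, for the following reason.
The sign of $\mathrm{Re}Z$ depends on the small offset between the
oscillations in $L$ of the force on the separation and the force on the phase.
The potential theory includes only the oscillation of the tails and obtains
the offset $k$, which always gives saddles. The corrections to the adjoint
modes in Eq.~(\ref{modes}) are of the same order, and the full offset is
$3\beta+|\delta_0|$. The two theories agree on stability for $k>0$, but not in
the range (\ref{window}).

Three remarks delimit the result. First, at large separation a finite
reduction requires a nearly marginal soliton. At fixed $\delta$, with all
modes of the single soliton damped except phase and position, the only slow
variable that affects the total photon number of a stable pair with
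$\theta=0,\pi$ is $L$. It adds a variance
$(\partial_LN)^2W_L/2\Lambda=O(\eta)$, while the damped modes tend to those of
two free solitons. Hence $F_2/F_1\to1$ as $L\to\infty$. Second, the reduction
is relative to the single soliton, as in Ref.~\cite{Lee05}, and the pair
remains above the shot-noise level. The ratio does not contain $W$, so it is
unchanged by thermal reservoirs or incomplete inversion. Third, linearization
requires $n_0\gg\eta^{-3/2}$ for the pair, to keep $\Delta\theta$ small, and
$\gamma_1^3\gg\Gamma^2W$ for the single soliton, to keep $\Delta a\ll a$. At a
given separation, the smallest ratio covered by the theory therefore scales as
$n_0^{-1/3}$.

In conclusion, we have obtained closed formulas for the photon-number noise
and correlation of soliton pairs near the existence threshold of the
cubic-quintic CGLE. The interference pattern found numerically in
Ref.~\cite{Lee05} appears as one of four possible cases of a weak-coupling
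transient. In the stationary state, the sign of the effect is fixed by the
constant $Z$ and is the same for stable in-phase and out-of-phase pairs. A
weakly dissipative laser with $\epsilon>7\beta/2$ supports stable pairs of
both kinds, and in the large-photon-number limit their noise advantage over a
single soliton grows without bound as the threshold is approached.

\end{document}
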